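\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\un{\mathbf{1}}

\title[Fluctuations of self-intersections]{Fluctuations of the self-intersections of the Lorentz process in finite and infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sinai billiard, Lorentz process, infinite horizon, renormalized self-intersection local time, invariance principle}

\begin{document}

\begin{abstract}
We identify the fluctuations of the number of self-intersections of a
$\ZZ^2$-periodic planar Lorentz process: they are given by the renormalized
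self-intersection local time of Brownian motion. In finite horizon we prove an
almost sure expansion and the asymptotics of all centered moments, both with a
power saving, and two laws of the iterated logarithm. In infinite horizon with
two nonparallel corridors, we prove a strong law with normalization
$n\log\log n$ and a functional limit theorem with normalization $n/\log n$.
\end{abstract}
\maketitle

\section*{Introduction}
Let $O_1,\dots,O_I\subset\RR^2$ be bounded open convex sets whose boundaries
are $C^3$ with nonvanishing curvature. Their translates by $\ZZ^2$ are the
obstacles. We assume that these have disjoint closures, and we call $Q$ the
complement of their union. The {\bf Lorentz process} is the motion of a point
that travels in $Q$ at speed one and is reflected specularly by the obstacles.
We treat two situations.
\begin{itemize}
\item {\bf Finite horizon}: every line enters an obstacle. We set $a_n:=\sqrt n$.
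\item {\bf Infinite horizon}: the interior of $Q$ contains two nonparallel
lines. We set $a_n:=\sqrt{n\log(n+2)}$.
\end{itemize}
Tables whose corridors are all parallel are not considered here. In both cases
we put $b_n:=n^2/a_n^2$.

Let $(\bar M,\bar\mu,\bar T)$ be the Sinai billiard, that is the collision map
modulo $\ZZ^2$ with its invariant probability measure. Let $q_j$ be the position
at the $j$-th reflection, $S_j\in\ZZ^2$ the label of its cell, and $\bar\tau$
the mean length of a free flight. The sequence $S_n/a_n$ has a nondegenerate
Gaussian limit (see \cite{SV04,SV07}). We write $\Sigma^2$ for its variance
matrix, with $\Sigma$ symmetric positive definite. The {\bf number of
self-intersections} of the first $n$ flights is
$$V_n:=\#\{(i,j)\in\{0,\dots,n-1\}^2:\ [q_i,q_{i+1}]\cap[q_j,q_{j+1}]\ne\emptyset\}.$$
Its continuous time counterpart $\mathcal V_t$ counts the pairs
$(r,s)\in[0,t]^2$, $r\neq s$, at which the particle occupies the same position.
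We set
$$e(t):=\EE_{\bar\mu}[V_{\lfloor t\rfloor}],\qquad
\kappa:=\frac{2\bar\tau}{\sum_i|\partial O_i|},\qquad
c:=\frac{\kappa}{\pi\det\Sigma}.$$

In finite horizon, P\`ene \cite{P14} proved that $e(n)=cn\log n+O(n)$, that
$V_n\sim cn\log n$ almost surely, and that
\begin{equation}\label{pene}
\var_{\bar\mu}(V_n)\sim c'n^2,\qquad c':=c^2\Big(1+2J-\frac{\pi^2}6\Big),
\end{equation}
where $J$ is the integral of $(1-u-v-w)/(uv+uw+vw)$ over
$\{u,v,w>0,\ u+v+w<1\}$. She treated the variance of the number of pairs of
visits to a same obstacle in \cite{P13}. Phalempin \cite{Ph} obtained a limit
law for the $\ZZ$-periodic gas in a tube, where the leading term is already
random. To our knowledge, the limit law of $V_n-e(n)$ in the plane has not been
determined, and in infinite horizon even the growth of $e(n)$ has not been.

For planar random walks with independent steps the answer is known. Let $B$ be
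a standard planar Brownian motion and $g_\epsilon$ the density of $B_\epsilon$.
Its {\bf renormalized self-intersection local time} is the $L^2$ limit
$$\gamma_t:=\lim_{\epsilon\to0}\iint_{0<r<s<t}
\big(g_\epsilon(B_s-B_r)-\EE[g_\epsilon(B_s-B_r)]\big)\,dr\,ds .$$
This process has a continuous version and moments of every order, and $\gamma_t$
has the law of $t\gamma_1$ \cite{Va,LG85,LG94}. It describes the fluctuations
of the self-intersections of random walks, in distribution \cite{St,Ro} and
almost surely \cite{Ca,BR}; see also \cite{BCR,Chen}. We prove that it plays the
same role for the Lorentz process. We call {\bf admissible} any initial
probability distribution, on $\bar M$ for $V_n$ and on $Q\times S^1$ for
$\mathcal V_t$, that is absolutely continuous with respect to Lebesgue measure.

\begin{thm}\label{thmas}
Assume finite horizon. There exist $c_1\in\RR$ and $\varepsilon>0$ with the
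following property. For every admissible initial distribution, there is a
standard planar Brownian motion on an extension of the probability space such
that, almost surely,
\begin{align*}
V_n&=cn\log n+c_1n+2\pi c\,\gamma_n+O(n^{1-\varepsilon}),\\
\mathcal V_{\bar\tau t}&=ct\log t+(c_1-3)t+2\pi c\,\gamma_t+O(t^{1-\varepsilon}).
\end{align*}
\end{thm}

\begin{thm}\label{thmmom}
Assume finite horizon. Then $e(n)=cn\log n+c_1n+O(n^{1-\varepsilon})$ and, for
every integer $p\ge2$, there is $\varepsilon_p>0$ such that
$$\EE_{\bar\mu}\big[(V_n-e(n))^p\big]=(2\pi c)^p\,\EE[\gamma_1^p]\,n^p+O(n^{p-\varepsilon_p}).$$
\end{thm}
For $p=2$ this adds an error term to \eqref{pene}, and comparing the two
statements gives $c'=(2\pi c)^2\EE[\gamma_1^2]$.

\begin{thm}\label{thmlaw}
Assume finite or infinite horizon. For every admissible initial distribution,
each of the processes
$$\Big(\frac{V_{\lfloor nt\rfloor}-e(nt)}{b_n}\Big)_{t\in[0,1]}\quad\mbox{and}\quad
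\Big(\frac{\mathcal V_{\bar\tau nt}-e(nt)+3nt}{b_n}\Big)_{t\in[0,1]}$$
converges in distribution to $(2\pi c\,\gamma_t)_{t\in[0,1]}$ in the Skorokhod
space. Moreover $\var_{\bar\mu}(V_n)\sim(2\pi c)^2\EE[\gamma_1^2]\,b_n^2$.
\end{thm}

\begin{thm}\label{thminf}
Assume infinite horizon. Then
$$e(n)\sim cn\log\log n\quad\mbox{and}\quad\var_{\bar\mu}(V_n)\sim\frac{c'n^2}{(\log n)^2}.$$
Almost everywhere, $V_n=e(n)+o(n)$ and $\mathcal V_t\sim(c/\bar\tau)\,t\log\log t$.
\end{thm}

\begin{coro}\label{lil}
Assume finite horizon. Let $G$ be the best constant in the inequality
$\|f\|_4^4\le G\|\nabla f\|_2^2\|f\|_2^2$ on $\RR^2$. Then, $\bar\mu$-almost surely,
$$\limsup_{n\to\infty}\frac{V_n-cn\log n}{n\log\log n}=2\pi cG,\qquad
\liminf_{n\to\infty}\frac{V_n-cn\log n}{n\log\log\log n}=-c.$$
\end{coro}

These results rest on Proposition \ref{key}, which says that, after centering,
$V_n$ is close in $L^2$ to a Lipschitz functional of $(S_j)_{j<n}$. Its proof
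follows the scheme used for random walks, namely the dyadic decomposition of
Varadhan and Le Gall \cite{Va,LG85} combined with Fourier estimates
\cite{Ro,Chen}. From \cite{P14} we take the computation of $\kappa$ and the idea
of approximating crossings by cylinder sets. Two further points require work.
First, the dyadic blocks are dependent and crossing is a discontinuous event; we
handle this with a bound on close returns that is uniform in time. Second, in
infinite horizon a long flight crosses many others and its length is not square
integrable; we handle this with a bound that gains a small factor from each of
several long flights at once.

Section \ref{billiard} collects the facts we need on billiards and proves an
estimate for multi-time characteristic functions. Section \ref{expectation}
deals with $e(n)$. Section \ref{deco} contains the decorrelation estimate, which
is used in Section \ref{variance} to prove Proposition \ref{key}. Theorems
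\ref{thmlaw} and \ref{thmmom} are proved in Sections \ref{law} and
\ref{moments}, and the almost sure statements in Section \ref{as}.

\section{Billiard systems and transfer operators}\label{billiard}
The letters $C$ and $c_*$ stand for positive constants that may change from line
to line. They depend only on the table and on exponents that have been fixed.
Expectations and norms of functions on $\bar M$ refer to $\bar\mu$. The torus
$\TT:=\RR^2/2\pi\ZZ^2$ carries its Haar probability measure $du$, and $|u|$ is
the distance from $u\in\TT$ to $0$.

\subsection{The Sinai billiard}
The set $\bar M$ consists of the reflected unit vectors based on
$\bigcup_i\partial O_i$. In terms of arc length and of the angle $\varphi$ with
the normal, $\bar\mu$ has density $\cos\varphi/(2\sum_i|\partial O_i|)$. The map
$\bar T$ is invertible and ergodic. For $x\in\bar M$ we write $x_j:=\bar T^jx$,
we let $\sigma(x):=[q_0,q_1]$ be the first flight and $\tau(x)$ its length, and
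we set $\Psi:=S_1$. Then $S_0=0$, $S_{j+1}-S_j=\Psi(x_j)$ and
$[q_j,q_{j+1}]=\sigma(x_j)+S_j$ for all $j\in\ZZ$. A flight meets $\partial Q$
only at its endpoints.

Let $R_0$ be the set of tangent vectors, and let $\xi_k^l$ be the partition of
$\bar M\setminus\bigcup_{j=k}^l\bar T^{-j}R_0$ into connected components, which
we call atoms. The function $\Psi$ is constant on the atoms of $\xi_0^1$. By
uniform hyperbolicity (see \cite[Chapter 4]{CM} and \cite[Lemma A.1]{PS}), there
are $c_0>0$ and $\delta\in(0,1)$ such that
\begin{equation}\label{diam}
\diam\mathcal C\le c_0\delta^k\quad\mbox{for all }\mathcal C\in\xi_{-k}^k .
\end{equation}
A function constant on the atoms of $\xi_{-k}^k$ will be called {\bf $k$-local}.

Set $p_w:=\bar\mu(\Psi=w)$. In finite horizon $\Psi$ is bounded. In infinite
horizon its values lie on finitely many lines and $p_w=O(|w|^{-3})$
\cite{SV07,PT}. In both cases, for $K\ge1$,
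\begin{equation}\label{tail}
\sum_{|w|>K}p_w\le \frac C{K^2},\qquad \sum_{|w|>K}|w|\,p_w\le \frac CK,\qquad
\sum_{|w|>K}|w|\,p_w^{5/6}\le \frac C{\sqrt K}.
\end{equation}

\subsection{Young towers}
The Sinai billiard and the quotient tower $(\hat M,\hat\mu,\hat T)$ of Young
\cite{Y} and Chernov \cite{Ch} are factors of a common system. To a function $f$
constant on the atoms of $\xi_0^j$ corresponds a function $\hat f$ on $\hat M$
with the same lift. Let $P$ be the transfer operator of $\hat T$, let
$P_ug:=P(e^{i\langle u,\hat\Psi\rangle}g)$, and write $\hat\EE$ for integration
against $\hat\mu$. We use Young's Banach space $(\mathcal B,\|\cdot\|)$, with
the exponent of its weight chosen small enough for (Y1) to hold.
\begin{itemize}
\item[(Y1)] $\un\in\mathcal B$ and $\|g\|_6\le C\|g\|$.
\item[(Y2)] There is $\Lambda>1$ such that
$\|\hat fg\|\le C\Lambda^j\|f\|_\infty\|g\|$ if $f$ is constant on the atoms of $\xi_0^j$.
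\item[(Y3)] For every small enough ball $\mathcal U$ around $0$ there is
$\theta\in(0,1)$ such that $\|P_u^n-\lambda_u^n\Pi_u\|\le C\theta^n$ for all
$u\in\TT$ and $n\ge0$. Here $\lambda_u=0$ and $\Pi_u=0$ outside $\mathcal U$. On
$\mathcal U$ the $\Pi_u$ are uniformly bounded projections of rank one,
$\Pi_0=\hat\EE[\cdot]\un$, and $\hat\EE[\Pi_u\un]\to1$ as $u\to0$.
\item[(Y4)] As $u\to0$, $\lambda_u=1-\frac12|\Sigma u|^2+O(|u|^3)$ in finite
horizon, and $1-\lambda_u\sim|\Sigma u|^2\log(1/|u|)$ in infinite horizon.
\end{itemize}
Properties (Y1) and (Y2) come from the definition of the norm (see
\cite[Section 3]{P14}). Properties (Y3) and (Y4) are due to Sz\'asz and Varj\'u
\cite{SV04,SV07}; see also \cite{P19,PT}.

Fix $\mathcal U$ so small that $|\hat\EE[\Pi_u\un]|\ge\frac12$ on it. As $\Pi_u$
has rank one, we then have $\|\Pi_ug\|\le C|\hat\EE[\Pi_ug]|$. Since $P_u$
contracts $L^1$, (Y3) gives
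\begin{equation}\label{DF}
\|P_u^ng\|\le C\|g\|_1+C\theta^n\|g\|.
\end{equation}
Put $\chi(u):=\exp(-c_*|u|^2)$ in finite horizon and
$\chi(u):=\exp(-c_*|u|^2\log(2+1/|u|))$ in infinite horizon. If $\mathcal U$ and
$c_*$ are small, then $|\lambda_u|\le\chi(u)^2$ and $\theta\le\chi(u)^4$ on
$\TT$. Considering separately $|u|\le n^{-1/4}$ and $|u|>n^{-1/4}$, we get
\begin{equation}\label{intchi}
\int_\TT|u|^s\chi(u)^n\,du\le Ca_n^{-2-s}\qquad(0\le s\le3).
\end{equation}
Note also that $|1-\lambda_u^n|\le Cn|u|$ on all of $\TT$.

\subsection{Multi-time characteristic functions}
\begin{prop}\label{multi}
There are $C_0>0$ and $\vartheta\in(0,1)$ such that the following holds for each
fixed $r\ge1$. Let $k\ge1$ and $D\ge C_0k$. Let $t_0<\dots<t_r$ be integers with
gaps $n_s:=t_s-t_{s-1}\ge D$, and let $f_0,\dots,f_r$ be $k$-local and bounded
by $1$. For $u_1,\dots,u_r\in\TT$, set
$$\Phi:=\EE\Big[\prod_{s=0}^rf_s(x_{t_s})\prod_{s=1}^r
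e^{i\langle u_s,S_{t_s}-S_{t_{s-1}}\rangle}\Big],\qquad
\Delta:=D\max_s|u_s|+\vartheta^D.$$
Then
\begin{gather}
|\Phi|\le C\prod_{s=0}^r\big(\|f_s\|_{6/5}+\vartheta^D\big)\prod_{s=1}^r\chi(u_s)^{n_s},\label{upper}\\
\Big|\Phi-\prod_{s=0}^r\EE[f_s]\prod_{s=1}^r\lambda_{u_s}^{n_s}\Big|
\le C\Delta\prod_{s=1}^r\chi(u_s)^{n_s}.\label{asymp}
\end{gather}
\end{prop}
\begin{proof}
Let $\vartheta:=\theta^{1/8}$, $d:=\lfloor D/4\rfloor$ and $u_0=u_{r+1}:=0$. The
function $f_s\circ\bar T^k$ is constant on the atoms of $\xi_0^{2k}$; call
$\hat f_s$ the corresponding function on $\hat M$. By invariance we may assume
that $t_0=0$ and replace $x$ by $\bar T^kx$. Then $\hat f_s$ is evaluated at
time $t_s$, and the frequency $u_s$ acts during $[t_{s-1}+k,t_s+k)$. Hence
$$\Phi=\hat\EE\big[L_rP_{u_r}^{n_r-2d}L_{r-1}\cdots L_1P_{u_1}^{n_1-2d}L_0\un\big],\qquad
L_sg:=P_{u_{s+1}}^{d-k}P_{u_s}^k\big(\hat f_s\,P_{u_s}^dg\big).$$
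By \eqref{DF}, (Y1), (Y2) and H\"older's inequality,
$$\|L_s\|\le C\|f_s\|_{6/5}+C\theta^{d-k}\Lambda^{2k}\le C(\|f_s\|_{6/5}+\vartheta^D)$$
if $C_0$ is large. Since $n_s-2d\ge n_s/2$, we also have
$\|P_{u_s}^{n_s-2d}\|\le C\chi(u_s)^{n_s}$. This proves \eqref{upper}.

Next, $\|P_{u_s}^{n_s-2d}-\lambda_{u_s}^{n_s}\Pi_{u_s}\|\le C\Delta\chi(u_s)^{n_s}$.
So \eqref{asymp} reduces to
\begin{equation}\label{peel}
\hat\EE[L_r\Pi_{u_r}L_{r-1}\cdots\Pi_{u_1}L_0\un]=\prod_s\EE[f_s]+O(\Delta).
\end{equation}
We have $\hat\EE[L_sg]=\hat\EE[g\,e^{i\Theta}\hat f_s\circ\hat T^d]$, where
$\Theta$ is a sum of $2d$ terms of the form
$\langle u,\hat\Psi\circ\hat T^j\rangle$ with $u\in\{u_s,u_{s+1}\}$. As
$\Psi\in L^{6/5}$, removing $e^{i\Theta}$ costs $O(\Delta\|g\|)$. Therefore
$$\hat\EE[L_sg]=\hat\EE[\hat f_sP^dg]+O(\Delta\|g\|)=\EE[f_s]\,\hat\EE[g]+O(\Delta\|g\|).$$
In the same way, the numbers $\hat\EE[\Pi_{u_s}g]$,
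$\lambda_{u_s}^d\hat\EE[\Pi_{u_s}g]$, $\hat\EE[P_{u_s}^dg]$ and $\hat\EE[g]$
differ by $O(\Delta\|g\|)$. We obtain \eqref{peel} by removing the operators one
at a time from the left, as is done in \cite{P23}.
\end{proof}
Taking $r=1$ and $u_1=0$, we recover, for $k$-local $f,g$ and $t\ge C_0k$,
\begin{equation}\label{mix}
|\cov(f,g\circ\bar T^t)|\le C\vartheta^t\|f\|_\infty\|g\|_\infty .
\end{equation}

\section{Estimate of the expectation of $V_n$}\label{expectation}
A {\bf kernel} is a real function $H$ on $\bar M\times\bar M\times\ZZ^2$. We write
$$H_{ij}:=H(x_i,x_j,S_j-S_i),\qquad
\widetilde H(u):=\sum_{z\in\ZZ^2}e^{-i\langle u,z\rangle}\iint H(x,y,z)\,d\bar\mu(x)d\bar\mu(y).$$
The crossing kernel $h(x,y,z):=\un_{\{\sigma(x)\cap(\sigma(y)+z)\ne\emptyset\}}$
satisfies $V_n=n+2\sum_{0\le i<j<n}h_{ij}$. For the measure
$\cos\varphi\,dr\,d\varphi$, the flights crossing $\sigma(x)$ have mass
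$4\tau(x)$ \cite[Section 2]{P14}. Thus $\widetilde h(0)=\kappa$.

Let $\Gamma(w)$ be the set of points of $\ZZ^2$ at distance at most
$4+\sup\{|q|:q\in\bigcup_iO_i\}$ from the segment $[0,w]$. It contains $0$, and
$\#\Gamma(w)\le C(1+|w|)$. Define
$$h^*(x,y,z):=\un_{\{\Gamma(\Psi(x))\cap(\Gamma(\Psi(y))+z)\ne\emptyset\}}.$$
Then $h^*=1$ whenever $\sigma(x)$ and $\sigma(y)+z$ are at distance at most $1$.

We now approximate $h$ at a large time scale $m$. We use the parameters
\begin{equation}\label{param}
\alpha:=\tfrac1{2000},\qquad K:=m^{2\alpha},\qquad\omega:=K^{-4},\qquad D:=\lceil m^{1/10}\rceil,
\end{equation}
and the least $k\ge1$ such that $c_0\delta^{k-1}\le\omega$. Since
$k=O(\log m)$, we have $D\ge C_0k$ for large $m$. Let
$h^>:=h^*\un_{\{\max(|\Psi(x)|,|\Psi(y)|)>K\}}$. A kernel is {\bf simple} if it
is a finite sum $\sum_\nu f_\nu(x)g_\nu(y)\psi_\nu(z)$, where $f_\nu,g_\nu$ are
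$k$-local and bounded by $1$, and $\sum_\nu\|\psi_\nu\|_{\ell^1}\le CK^{38}$.

\begin{lem}\label{approx}
There are simple kernels $h^\circ,h^\partial$, with values in $\{0,1\}$, bounded
by $h^*$ and vanishing for $|z|>CK$, such that
$$|h-h^\circ|\le h^\partial+h^>\quad\mbox{and}\quad
\widetilde{h^\partial}(0)+|\widetilde{h^\circ}(0)-\kappa|\le C/K.$$
\end{lem}
\begin{proof}
In each atom of $\xi_{-k}^k$ choose a point, and round the endpoints of its
flight to the grid $\omega\ZZ^2$. This defines a $k$-local segment $\sigma'(x)$.
By \eqref{diam}, its endpoints are within $2\omega$ of those of $\sigma(x)$.

Set $h^\circ=h^\partial=0$ if $|\Psi(x)|$ or $|\Psi(y)|$ exceeds $K$. Otherwise,
let $h^\circ=1$ when $\sigma'(x)$ and $\sigma'(y)+z$ meet, and let
$h^\partial=1$ when an endpoint of one of these segments is within $4\omega$ of
the other segment. On $\{|\Psi|\le K\}$ the map $\sigma'$ takes
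$O(K^2\omega^{-4})=O(K^{18})$ values, and $O(K^2)$ values of $z$ are involved.
So both kernels are simple.

Suppose that $|\Psi(x)|,|\Psi(y)|\le K$ and $h\ne h^\circ$. Move the four
endpoints linearly from their true positions to their rounded positions. At some
moment an endpoint of one segment lies on the other. As no point moves by more
than $2\omega$, we get $h^\partial=1$. This proves the first inequality.

If $h^\partial=1$, an endpoint of one true flight is within $8\omega$ of the
other true flight. The $8\omega$-neighbourhood of a segment of length $O(K)$
meets $O(K)$ obstacles. Because the curvature is bounded below, it meets each of
their boundaries in a set of length $O(\sqrt\omega)$. Modulo $\ZZ^2$, each
endpoint of a flight is uniformly distributed on $\bigcup_i\partial O_i$. Hence
$\widetilde{h^\partial}(0)\le CK\sqrt\omega=C/K$. Finally
$\widetilde{h^>}(0)\le C/K$ by \eqref{tail}, and the bound on
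$\widetilde{h^\circ}(0)-\widetilde h(0)$ follows.
\end{proof}

To treat long flights, we write
\begin{equation}\label{expand}
h^*(x,y,z)=\sum_{w,w'}\un_{\{\Psi(x)=w\}}\un_{\{\Psi(y)=w'\}}\un_{\Gamma(w)-\Gamma(w')}(z),
\end{equation}
and similarly for $h^>$. The event $\{|\Psi|>m^3\}$ has measure $O(m^{-6})$ and
will be discarded. By \eqref{tail}, the remaining terms satisfy
\begin{equation}\label{weights}
\sum_{|w|,|w'|\le m^3}\#\Gamma(w)\,\#\Gamma(w')\,(p_w^{5/6}+\vartheta^D)(p_{w'}^{5/6}+\vartheta^D)\le C,
\end{equation}
and the part of this sum where $\max(|w|,|w'|)>K$ is at most $CK^{-1/2}=Cm^{-\alpha}$.

\begin{prop}\label{mean}
In finite horizon, $\EE[h_{0n}]=c/(2n)+O(n^{-1-\alpha})$, and
$e(n)=cn\log n+c_1n+O(n^{1-\alpha})$ for some $c_1$. In infinite horizon,
$\EE[h_{0n}]\sim c/(2n\log n)$ and $e(n)\sim cn\log\log n$.
\end{prop}
\begin{proof}
Take $m=n$. Fourier inversion in $z$, with \eqref{upper}, \eqref{intchi} and
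\eqref{weights}, gives $\EE[h^>_{0n}]\le Cn^{-\alpha}a_n^{-2}$. For
$H\in\{h^\circ,h^\partial\}$ we have
$|\widetilde H(u)-\widetilde H(0)|\le CK|u|$, so \eqref{asymp} gives
$$\EE[H_{0n}]=\widetilde H(0)\int_\TT\lambda_u^n\,du+O(K^{38}Da_n^{-3}).$$
By Lemma \ref{approx},
$\EE[h_{0n}]=\kappa\int_\TT\lambda_u^n\,du+O(n^{-\alpha}a_n^{-2})$. By (Y4) and
\eqref{intchi}, the integral is equivalent to $(2\pi a_n^2\det\Sigma)^{-1}$,
with an error $O(n^{-3/2})$ in finite horizon. It remains to use
$e(n)=n+2\sum_{j=1}^n(n-j)\EE[h_{0j}]$. In finite horizon, with
$\gamma_{\rm E}$ denoting Euler's constant, this yields
$$c_1=1+c(\gamma_{\rm E}-1)+\sum_{j\ge1}\Big(2\EE[h_{0j}]-\frac cj\Big).\qedhere$$
\end{proof}
In particular $e(n+1)-e(n)=O(\log n)$, and this improves to $O(\log\log n)$ in
infinite horizon.

\section{Decorrelation of distant blocks}\label{deco}
Let $\phi(z):=(1-|z_1|)_+(1-|z_2|)_+$ and $\phi_R(z):=R^{-2}\phi(z/R)$. This is
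a probability density on $\RR^2$. When $R$ is a positive integer, we also have
$\sum_{z\in\ZZ^2}\phi_R(z)=1$, and we regard $\phi_R$ as a kernel. For a set $A$
of integer points of $[-m,0)\times[0,m)$, define
$$Z_A(H):=\sum_{(i,j)\in A}H_{ij}.$$

\begin{prop}\label{decor}
Let $R\ge1$ be an integer and $H:=h-\kappa\phi_R$. For all
$A,A'\subseteq[-m,0)\times[0,m)$ and $t\ge2C_0m$,
$$|\cov(Z_A(H),Z_{A'}(H)\circ\bar T^t)|\le Cm^4e^{-c_*\sqrt t}.$$
\end{prop}
We need the following bound on close returns. Finer results on such returns in
finite horizon are in \cite{PS}.

\begin{lem}\label{return}
For all $n\ge1$ and $s\ge1$, $\bar\mu(|q_n-q_0|\le e^{-s})\le Ce^{-c_*\sqrt s}$.
\end{lem}
\begin{proof}
We may assume that $s$ is large. On the event considered, $q_0$ and $q_n$ then
lie on the same obstacle.

Suppose first that $n\ge\sqrt s$. Let $k:=\lfloor\eta\sqrt s\rfloor$, with
$\eta>0$ small and fixed. Cover $\bigcup_i\partial O_i$ by $O(\delta^{-k})$ arcs
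of length $\delta^k\ge e^{-s}$. For each arc, let $E$ be the union of the atoms
of $\xi_{-k}^k$ that contain a vector based within $\delta^k$ of the arc. Then
$\bar\mu(E)\le C\delta^k$ by \eqref{diam}, and our event is covered by the sets
$E\cap\bar T^{-n}E$. By \eqref{mix} its measure is at most
$C\delta^k+C\delta^{-k}\vartheta^{\sqrt s}$, which suffices if $\eta$ is small.

Suppose now that $n<\sqrt s$, and let $L:=e^{\sqrt s/10}$. Outside a set of
measure $CnL^{-2}$, we have $|\Psi(x_j)|\le L$ for $0\le j<n$. There are then at
most $(CL^2)^n\le e^{s/2}$ possible sequences of obstacles. Fix such a sequence
and fix $q_0$. Consider the map $\varphi\mapsto q_n$ on the open set of initial
angles that produce this sequence without tangency. The rays from $q_0$ form a
dispersing wave front, so its derivative has norm at least $\min\tau>0$
\cite[Chapter 3]{CM}.

This map is also injective, by a classical convexity argument. Let $(q_j)$ and
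$(q_j')$ be two distinct such trajectories with the same endpoints, of lengths
$\ell$ and $\ell'$. Let $v_j$ be the unit velocity from $q_j$ to $q_{j+1}$. Then
$$\ell'\ge\sum_{j=0}^{n-1}\langle v_j,q'_{j+1}-q'_j\rangle
=\ell+\sum_{j=1}^{n-1}\langle v_{j-1}-v_j,q'_j-q_j\rangle>\ell,$$
because $v_{j-1}-v_j$ is a nonzero normal vector at $q_j$ pointing into a
strictly convex obstacle. By symmetry $\ell>\ell'$, a contradiction.

So the angles for which $|q_n-q_0|\le e^{-s}$ have measure $O(e^{-s})$. Summing
over the sequences and integrating in $q_0$, we get the bound
$CnL^{-2}+Ce^{-s/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decor}]
Let $k:=\lfloor t/C_0\rfloor\ge2m$ and $\mathcal C\in\xi_{-k}^k$. For
$|j|\le m$, the function $S_j$ is constant on $\mathcal C$, and $q_j$ is
continuous on $\mathcal C$ with oscillation at most $c_0\delta^{k/2}$.

Suppose that $h_{ij}$ is not constant on $\mathcal C$; then $j\ge i+2$. As
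$\mathcal C$ is connected, it contains a point near which $h_{ij}$ is not
constant. At this point the two flights meet, but do not cross transversally at
interior points. So an endpoint of one lies on the other. Being on $\partial Q$,
it is an endpoint of both. Hence there are $i'\in\{i,i+1\}$ and $j'\in\{j,j+1\}$
such that $|q_{j'}-q_{i'}|\le2c_0\delta^{k/2}$ on all of $\mathcal C$.

By Lemma \ref{return} and invariance, the union of these atoms has measure at
most $Ce^{-c_*\sqrt t}$. So $Z_A(H)$ is within $Cm^2e^{-c_*\sqrt t}$ in $L^1$ of
its conditional expectation on $\xi_{-k}^k$, and both are bounded by $Cm^2$. The
same holds for $A'$, and we conclude with \eqref{mix}.
\end{proof}

\section{Comparison of $V_n$ with a smoothed count}\label{variance}
For a positive integer $R$, set
$$V_n^R:=2\kappa\sum_{0\le i<j<n}\phi_R(S_j-S_i).$$
We write $\overline X:=X-\EE[X]$.

\begin{prop}\label{key}
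In finite and in infinite horizon, for all positive integers $n$ and $R$,
$$\big\|\overline{V_n}-\overline{V_n^R}\big\|_2\le Cb_n\big(n^{-\alpha}+\sqrt{R/a_n}\big).$$
\end{prop}
The proof has three steps. We bound the number of flights passing near a given
cell, we estimate one dyadic block, and we sum over the blocks. Define
$$\ell_m:=\max_{z\in\ZZ^2}\#\{j\in[-m,m):\ z\in S_j+\Gamma(\Psi(x_j))\}.$$

\begin{lem}\label{loctime}
For all $p\ge1$ and $\eta>0$, $\|\ell_m\|_p=O(m^\eta)$.
\end{lem}
\begin{proof}
Fix an integer $r\ge\max(p,2)$ and let $d:=\lceil\log^2m\rceil$. Let $\Omega$ be
the event that $|\Psi(x_j)|\le m^r$ for all $j\in[-m,m)$. As $\ell_m\le2m$,
\eqref{tail} gives $\EE[\ell_m^r\un_{\Omega^c}]\le C$.

Let $Y$ be the number of $(z,t_1,\dots,t_r)$ such that the $t_s\in[-m,m)$
increase with gaps at least $d$ and $z\in S_{t_s}+\Gamma(\Psi(x_{t_s}))$ for all
$s$. Once the values $w_s=\Psi(x_{t_s})$ and the points
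$z-S_{t_s}\in\Gamma(w_s)$ are given, all the increments $S_{t_s}-S_{t_{s-1}}$
are determined. So Fourier inversion and \eqref{upper} give
$$\EE[Y\un_\Omega]\le Cm\Big(\sum_{|w|\le m^r}\#\Gamma(w)(p_w^{5/6}+\vartheta^d)\Big)^r
\Big(\sum_{n=1}^{2m}a_n^{-2}\Big)^{r-1}\le Cm\log^rm .$$
Among the times that realize $\ell_m$, at least $\ell_m/d$ are congruent modulo
$d$. Hence $Y\ge\binom{\lceil\ell_m/d\rceil}r$ and $\ell_m^r\le Cd^r(1+Y)$. This
gives $\|\ell_m\|_p\le Cm^{1/r}\log^3m$, and $r$ can be taken arbitrarily large.
\end{proof}

\begin{lem}\label{block}
Let $A\subseteq[-m,0)\times[0,l)$ with $\sqrt m\le l\le m$, and let $R\ge1$ be
an integer. Then
\begin{gather}
\|Z_A(h)\|_2\le Cb_m(l/m)^{3/4},\label{blocka}\\
\|Z_A(h-\kappa\phi_R)\|_2\le Cb_m\big(m^{-\alpha}+\sqrt{R/a_m}\big).\label{blockb}
\end{gather}
\end{lem}
\begin{proof}
We may assume that $m$ is large, and we use the parameters \eqref{param}. We
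have $h\le h^*$ and
\begin{equation}\label{split}
|Z_A(h-\kappa\phi_R)|\le|Z_A(h^\circ-\kappa\phi_R)|+Z_A(h^\partial)+Z_A(h^>).
\end{equation}
Let $H$ be one of $h^*$, $h^>$, $h^\partial$, $h^\circ-\kappa\phi_R$, and expand
$\EE[Z_A(H)^2]=\sum\EE[H_{ij}H_{i'j'}]$. The successive gaps between the four
times are
$$n_1=|i-i'|,\qquad n_2=\min(j,j')-\max(i,i'),\qquad n_3=|j-j'|.$$
We call a term separated if all three gaps are at least $D$.

\smallskip\noindent$\bullet$ \underline{Terms that are not separated}.
For $i\in[-m,m)$ let
$$F_i:=\sum_{-m\le j<m}\big(h^*_{ij}+\phi_R(S_j-S_i)\big)
\le C\min(1+|\Psi(x_i)|,m)\,\ell_m .$$
By \eqref{tail}, $\|\min(1+|\Psi|,m)\|_{2+\eta}=O(m^\eta)$ for every $\eta>0$.
H\"older's inequality and Lemma \ref{loctime} then give $\|F_i\|_2=O(m^\eta)$
for every $\eta>0$. Recall that $|H|\le C(h^*+\phi_R)$ and $h^*_{ij}=h^*_{ji}$.
The terms with $n_1<D$ contribute at most $C\sum_{|i-i'|<D}\EE[F_iF_{i'}]$, and
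so do those with $n_3<D$. If $n_2<D$, then $\max(i,i')>-D$, so these terms
contribute at most $C\sum_{-D<i<0}\sum_{i'}\EE[F_iF_{i'}]$. The total is
$O(Dm^{1+2\eta})=O(m^{6/5})$.

\smallskip\noindent$\bullet$ \underline{Summation of the separated terms}.
We apply Fourier inversion to $S_j-S_i$ and $S_{j'}-S_{i'}$, with frequencies
$u$ and $v$. The three gaps then carry frequencies $u_1,u_3\in\{u,v\}$ and
$u_2=u+v$. Let $X(u,v):=\prod_{s=1}^3\chi(u_s)^{n_s}$. Keep only the factors of
the middle gap and of the longer outer gap, and take their frequencies as
variables. By \eqref{intchi},
\begin{equation}\label{X}
\iint X\le \frac C{a_{n_2}^2a_{n_1+n_3}^2},\qquad
\iint(|u|+|v|)X\le \frac C{a_{n_2}^3a_{n_1+n_3}^2}+\frac C{a_{n_2}^2a_{n_1+n_3}^3}.
\end{equation}
At most four terms share the same values of $\max(i,i')$, $\min(j,j')$, $n_1$
and $n_3$. So the sums of the two integrals in \eqref{X} over the separated
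terms are at most $CM_2^2$ and $CM_2M_3$ respectively, where
$M_p:=\sum_{s=1}^m\sum_{0\le t<l}a_{s+t}^{-p}$. For $n\le2m$ we have
$a_n^{-2}\le Ca_m^{-2}(m/n)^{5/4}$. It follows that
$$M_2\le Cb_m(l/m)^{3/4}\quad\mbox{and}\quad M_3\le Cb_m/a_m .$$

\smallskip\noindent$\bullet$ \underline{The kernels $h^*$ and $h^>$}.
By \eqref{expand}, \eqref{upper} and \eqref{weights}, a separated term is at
most $C\iint X+Cm^{-6}$ for $h^*$, and at most $Cm^{-2\alpha}\iint X+Cm^{-6}$
for $h^>$. Therefore
$$\|Z_A(h^*)\|_2\le Cb_m(l/m)^{3/4}+Cm^{3/5},\qquad\|Z_A(h^>)\|_2\le Cb_mm^{-\alpha}.$$
This proves \eqref{blocka}, since $m^{3/5}\le Cb_mm^{-3/8}$ and $l\ge\sqrt m$.

\smallskip\noindent$\bullet$ \underline{The kernels $h^\partial$ and $h^\circ-\kappa\phi_R$}.
Both are simple. By Lemma \ref{approx}, both satisfy $|\widetilde H|\le C$ and
$|\widetilde H(u)|\le C/K+C(K+R)|u|$. When we apply \eqref{asymp} to each
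product in $H_{ij}H_{i'j'}$, the main terms add up to
$\widetilde H(u)\widetilde H(v)\prod_s\lambda_{u_s}^{n_s}$. So a separated term
is bounded in absolute value by
\begin{multline*}
C\iint\Big(|\widetilde H(u)\widetilde H(v)|+K^{76}\big(D(|u|+|v|)+\vartheta^D\big)\Big)X\\
\le C\iint\Big(\frac1K+(R+m^{1/5})(|u|+|v|)\Big)X .
\end{multline*}
Summing, we get $\EE[Z_A(H)^2]\le Cb_m^2(m^{-2\alpha}+R/a_m)$. With
\eqref{split}, this proves \eqref{blockb}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Let $H:=h-\kappa\phi_R$, so that $V_n-V_n^R=n+2\sum_{0\le i<j<n}H_{ij}$. For
each pair $0\le i<j<n$ there are a unique $m\in\{1,2,4,\dots\}$ and a unique odd
multiple $t$ of $m$ such that $t-m\le i<t\le j<t+m$. Moreover $t<n$. Hence
$$\sum_{0\le i<j<n}H_{ij}=\sum_{m<n}Y_m,\qquad Y_m:=\sum_tZ_{A(m,t)}(H)\circ\bar T^t,$$
with $A(m,t)\subseteq[-m,0)\times[0,m)$ and at most $n/m$ terms in $Y_m$. To
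bound $\var(Y_m)$, we use \eqref{blockb} and the Cauchy--Schwarz inequality when
$|t-t'|<2C_0m$, and Proposition \ref{decor} otherwise. Since
$\sum_{s\ge2C_0m}m^4e^{-c_*\sqrt s}\le C$, we obtain
$$\|\overline{Y_m}\|_2\le C\sqrt{n/m}\;b_m\big(m^{-\alpha}+\sqrt{R/a_m}\big).$$
The sequences $b_mm^{-1/2-\alpha}$ and $b_m(ma_m)^{-1/2}$ are regularly varying,
with positive indices $\frac12-\alpha$ and $\frac14$. So their sums over the
powers of $2$ below $n$ are at most a constant times their values at $n$.
\end{proof}

Take $R=\lceil a_n\rceil$. Then $0\le V_n^R\le Cb_n$, and so
$\|\overline{V_n}\|_2\le Cb_n$. Moreover
$V_{j+l}-V_j=(V_l+2Z_A(h))\circ\bar T^j$ with $A=[-j,0)\times[0,l)$. Together
with \eqref{blocka}, this gives
\begin{equation}\label{incr}
\|\overline{V_{j+l}}-\overline{V_j}\|_2\le Cb_n(l/n)^{3/4}\qquad(0\le j\le n,\ \sqrt n\le l\le n).
\end{equation}

\section{Proof of Theorem \ref{thmlaw}}\label{law}
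\subsection{The Brownian functional}
Let $W:=\Sigma B$ and, for real $R>0$,
$$U_t^R:=2\kappa\iint_{0<r<s<t}\phi_R(W_s-W_r)\,dr\,ds.$$
Estimates of the following kind are classical \cite{LG85,Chen}. We give the
proof for our choice of $\phi$.

\begin{lem}\label{brown}
For $R>0$ and $0\le s<t$,
$$\big\|\overline{U_t^R}-2\pi c\,\gamma_t\big\|_2\le Ct^{3/4}R^{1/2},\qquad
\Big\|\sup_{s\le r\le t}|\gamma_r-\gamma_s|\Big\|_2\le Ct^{1/4}(t-s)^{3/4}.$$
\end{lem}
\begin{proof}
Let $\psi$ be an integrable function with integrable Fourier transform. Consider
the integral of $\psi(W_{r'}-W_r)$, where $r$ and $r'$ range over adjacent
intervals of lengths at most $m$ and $l\le m$. We compute its second moment as
for the separated terms in Lemma \ref{block}. The frequencies now range over
$\RR^2$, the characteristic function is exactly
$\prod_je^{-n_j|\Sigma u_j|^2/2}$, and \eqref{X} holds for all real gaps with
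$a_n=\sqrt n$. The sums $M_p$ become integrals, with $M_2\le Cm^{1/4}l^{3/4}$
and $M_3\le C\sqrt m$.

First let $\psi$ be $\phi_R$ minus the density of $W_\epsilon$, with
$\epsilon\le R^2$. Its Fourier transform is bounded by $\min(2,CR|u|)$, so the
second moment is at most $CRm^{3/2}$. The triangle $\{0<r<r'<t\}$ splits into
dyadic squares. For each $m=t/2,t/4,\dots$ there are $t/(2m)$ squares of side
$m$, and their contributions are independent. So the centered integral over the
triangle has norm at most $C\sum_m(tR)^{1/2}m^{1/4}\le Ct^{3/4}R^{1/2}$. Let
$\epsilon\to0$. Since $2\kappa/\det\Sigma=2\pi c$, the first estimate follows.

Next let $\psi$ be the density of $W_\epsilon$, and let $\epsilon\to0$ again.
The increment $\gamma_t-\gamma_s$ is the sum of a copy of $\gamma_{t-s}$ and of
the centered contribution of $[0,s]\times[s,t]$. So the bound on $M_2$ gives
$\|\gamma_t-\gamma_s\|_2\le Ct^{1/4}(t-s)^{3/4}$. As $3/4>1/2$, dyadic chaining
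gives the same bound for the supremum.
\end{proof}

\subsection{Convergence under $\bar\mu$}
By \eqref{asymp} with $f_s=1$ and $D=\lceil n^{1/10}\rceil$, and by (Y4), the
finite-dimensional distributions of $(S_{\lfloor nt\rfloor}/a_n)_t$ converge to
those of $W$. Fix $\rho>0$ and let $R:=\lceil\rho a_n\rceil$. The variables
$$\frac{V^R_{\lfloor nt\rfloor}}{b_n}=\frac{2\kappa}{n^2}
\sum_{0\le i<j<\lfloor nt\rfloor}\phi_{R/a_n}\Big(\frac{S_j-S_i}{a_n}\Big),\qquad t\in[0,1],$$
are uniformly bounded. By dominated convergence, their joint moments converge to
those of the $U_t^\rho$. Let $X_n(t):=\overline{V_{\lfloor nt\rfloor}}/b_n$.
Proposition \ref{key} and Lemma \ref{brown} give
$$\limsup_{n\to\infty}\big\|X_n(t)-\overline{V^R_{\lfloor nt\rfloor}}/b_n\big\|_2
+\big\|\overline{U_t^\rho}-2\pi c\,\gamma_t\big\|_2\le C\sqrt\rho .$$
Letting $\rho\to0$, we obtain the convergence of the finite-dimensional
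distributions of $X_n$ and the asymptotics of the variance.

For tightness, let $X_n'$ be the linear interpolation of $X_n$ between the
multiples of $\lceil\sqrt n\rceil/n$. By \eqref{incr},
$\EE[(X_n'(t)-X_n'(s))^2]\le C|t-s|^{3/2}$. So $(X_n')$ is tight in $C([0,1])$
by Kolmogorov's criterion. If $t_0\le t\le t_1$, where $t_0,t_1$ are consecutive
interpolation points, then the monotonicity of $V$ gives
$$X_n(t_0)-C\frac{\sqrt n\log n}{b_n}\le X_n(t)\le X_n(t_1)+C\frac{\sqrt n\log n}{b_n}.$$
By \eqref{incr}, the sum over all such intervals of
$\EE[(X_n(t_1)-X_n(t_0))^2]$ is $O(n^{-1/4})$. Hence $\sup|X_n-X_n'|\to0$ in
probability, and $X_n$ converges in distribution to $2\pi c\,\gamma$.

\subsection{Other initial distributions}\label{other}
By Proposition \ref{mean}, $\sum_{j\ge1}j^{-1/2}h_{0j}$ is finite almost surely.
Therefore
\begin{equation}\label{shift}
V_{n+1}(x)-V_n(\bar Tx)=1+2\sum_{j=1}^nh_{0j}=O(\sqrt n)\quad\mbox{almost surely.}
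\end{equation}
We use the following theorem of Gou\"ezel \cite[Theorem 1.2]{G20}. As $\bar T$
is ergodic, any probability measure $\mu'\ll\bar\mu$ admits a coupling $(x,x')$,
with $x$ of law $\bar\mu$ and $x'$ of law $\mu'$, such that almost surely
$\bar T^jx=\bar T^{j'}x'$ for some $j,j'\ge0$. By \eqref{shift}, we then have
$V_{n+j'}(x')=V_{n+j}(x)+O(\sqrt n)$ almost surely. So the two rescaled
processes differ by a time shift $O(1/n)$ and by an error that tends to $0$
uniformly. As $\gamma$ is continuous, the convergence holds under $\mu'$.

\subsection{Continuous time}
Take an admissible distribution on $Q\times S^1$. Let $x\in\bar M$ be the last
reflected vector before time $0$, modulo $\ZZ^2$. Its law is absolutely
continuous with respect to $\bar\mu$. Let $N_t$ be the number of reflections in
$(0,\bar\tau t]$.

\begin{lem}\label{flow}
Almost surely, $N_t=t+O(t^{4/5})$ and
$$V_{N_t}-3t-O(t^{4/5})\le\mathcal V_{\bar\tau t}\le V_{N_t+1}-3t+O(t^{4/5}).$$
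\end{lem}
\begin{proof}
Let $\tau_n$ be the conditional expectation of $\tau\un_{\{|\Psi|\le n\}}$ on
$\xi_{-k}^k$, where $k=\lceil C\log n\rceil$ with $C$ large. By \eqref{diam} and
\eqref{tail}, we have $\|\tau-\tau_n\|_1\le C/n$, $\|\tau_n\|_2^2\le C\log n$
and $\|\tau_n\|_\infty\le Cn$. So \eqref{mix} gives
$\|\sum_{j<n}\tau(x_j)-n\bar\tau\|_1\le C\sqrt n\log n$. The Borel--Cantelli
lemma along $n=l^5$, together with monotonicity, yields
$\sum_{j<n}\tau(x_j)=n\bar\tau+O(n^{4/5})$ almost surely. This proves the first
claim.

By Lemma \ref{return}, the points $q_j$ are almost surely distinct. Then two
consecutive flights meet only at their common endpoint, and two other distinct
flights meet in at most one point, interior to both. So the path formed by the
flights $0,\dots,n-1$ has exactly $V_n-3n+2$ ordered pairs of distinct times
with equal positions. The path up to time $\bar\tau t$ contains the flights
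$1,\dots,N_t-1$ and is contained in the flights $0,\dots,N_t$. We conclude with
\eqref{shift}.
\end{proof}
Since $n^{4/5}\log n=o(b_n)$ and $\gamma$ is continuous, the convergence of the
second process in Theorem \ref{thmlaw} follows from that of the first. \qed

\section{Proof of Theorem \ref{thmmom}}\label{moments}
In this section the horizon is finite. The expansion of $e(n)$ is in Proposition
\ref{mean}.

\begin{lem}\label{smoothmom}
Let $0<\eta\le\frac1{100}$ and $R:=\lceil n^{1/2-\eta}\rceil$. For every integer $p\ge1$,
$$\EE[(V_n^R)^p]-\EE[(U_n^R)^p]=O(n^{p+2p\eta-1/20}).$$
The same estimate holds for the centered moments.
\end{lem}
\begin{proof}
Let $D:=\lceil n^{1/10}\rceil$. In $V_n^R$ and $U_n^R$, round all times down to
multiples of $D$, and write the sum defining $V_n^R$ as an integral over
$\{0<r<s<n\}$. Since $\phi$ is Lipschitz and $\Psi$ is bounded, this changes
each variable by $O(n^2R^{-2}\cdot D/R)$ in $L^p$. We have
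$n^2R^{-2}\le n^{1+2\eta}$ and $D/R=O(n^{-1/20})$. So it is enough to prove
that, uniformly in multiples $i_s,j_s\in[0,n]$ of $D$,
$$\EE\prod_{s=1}^p\phi\Big(\frac{S_{j_s}-S_{i_s}}R\Big)
-\EE\prod_{s=1}^p\phi\Big(\frac{W_{j_s}-W_{i_s}}R\Big)=O(n^{-1/20}).$$
The function $\phi$ is the characteristic function of a product of two Fej\'er
laws. This law gives mass $O(n^{-1/20})$ to the complement of the ball of radius
$n^{1/20}$. It therefore remains to compare the joint characteristic functions
of the increments of $S$ and of $W$, over gaps of length at least $D$, at
frequencies bounded by $u_*:=pn^{1/20}/R=O(n^{-11/25})$. By \eqref{asymp} and
(Y4), they differ by $O(Du_*+\vartheta^D+nu_*^3)=O(n^{-1/20})$.

The centered case follows from the binomial formula, because $V_n^R$ and $U_n^R$
are bounded by $Cn^{1+2\eta}$.
\end{proof}

Fix $p\ge2$ and take $\eta:=1/(100p)$. By Lemma \ref{smoothmom}, the $p$-th
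moments of $\overline{V_n^R}$ and $\overline{U_n^R}$ differ by
$O(n^{p-3/100})$. Let $(X,Y)$ be either $(\overline{V_n},\overline{V_n^R})$ or
$(2\pi c\,\gamma_n,\overline{U_n^R})$. By Proposition \ref{key} and Lemma
\ref{brown}, $\|X-Y\|_2\le Cn^{1-\beta}$ with $\beta:=\min(\alpha,\eta/2)$.

These four variables are $O(n^{1+\eta'})$ in $L^r$, for every integer $r\ge1$
and every $\eta'>0$. For $V_n$ and $V_n^R$, which are at most $Cn\ell_n$, this
is Lemma \ref{loctime}. For $\gamma_n$ it follows by scaling. For $U_n^R$, we
have $\|U_n^R\|_r\le2\kappa n\|\int_0^n\phi_R(W_s)ds\|_r$, and the Markov
property gives
$$\EE\Big(\int_0^n\phi_R(W_s)ds\Big)^r
\le r!\Big(\sup_z\int_0^n\EE[\phi_R(z+W_s)]ds\Big)^r\le C\log^rn .$$
Consequently
$$|\EE[X^p]-\EE[Y^p]|\le p\|X-Y\|_2\big(\|X\|_{2p-2}^{p-1}+\|Y\|_{2p-2}^{p-1}\big)=O(n^{p-\beta/2}).$$
Since $\EE[\gamma_n^p]=n^p\EE[\gamma_1^p]$, the theorem follows. \qed

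\section{Almost sure results}\label{as}
\begin{proof}[Proof of Theorem \ref{thmas}]
We use Gou\"ezel's almost sure invariance principle \cite[Theorem 2.1]{G10}; for
the Lorentz process, such a principle was first proved in \cite{MN}. It applies
to a bounded centered stationary sequence whose joint characteristic functions
have the form $\hat\EE[P_{u_n}\cdots P_{u_1}\un]$, provided that $P_0$ has a
spectral gap with simple eigenvalue $1$ and that $\|P_u^n\|\le C$ for all $n$
and all small $u$. It gives a coupling of the partial sums with a Brownian
motion, with error $o(n^\lambda)$ for any given $\lambda>1/4$. By (Y3), we thus
have
\begin{equation}\label{asip}
\sup_{t\le n}|S_{\lfloor t\rfloor}-W_t|=O(n^{1/3})\quad\mbox{almost surely}
\end{equation}
on an extension of $(\bar M,\bar\mu)$. In the coupling of Section \ref{other},
$S_n(x')-S_n(x)$ is bounded in $n$. Gluing the two couplings along $x$, we get
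\eqref{asip} for any admissible distribution.

Let $R:=\lceil n^{49/100}\rceil$ and write
\begin{multline*}
V_n-e(n)-2\pi c\,\gamma_n=\big(\overline{V_n}-\overline{V_n^R}\big)
+\big(\overline{U_n^R}-2\pi c\,\gamma_n\big)\\
+\big(V_n^R-U_n^R\big)+\big(\EE[U_n^R]-\EE_{\bar\mu}[V_n^R]\big).
\end{multline*}
The last term is $O(n^{97/100})$ by Lemma \ref{smoothmom}. By \eqref{asip}, the
third term is almost surely $O(n^2R^{-3}n^{1/3}+nR^{-2})=O(n^{9/10})$. The first
term is $O(n^{1-\alpha})$ in $L^2(\bar\mu)$ by Proposition \ref{key}, and the
second is $O(n^{1-\alpha})$ in $L^2$ by Lemma \ref{brown}. So each of these two
exceeds $n^{1-\alpha/2}$ in absolute value with probability $O(n^{-\alpha})$,
which is summable along $m_l:=l^{2/\alpha}$. The exceptional $\bar\mu$-null set
is also null for the admissible distribution. Therefore, almost surely,
$$V_{m_l}=e(m_l)+2\pi c\,\gamma_{m_l}+O(m_l/l).$$

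On $[m_{l-1},m_{l+2}]$, the oscillation of $e$ is $O(m_ll^{-1}\log l)$. By Lemma
\ref{brown}, the oscillation of $\gamma$ on this interval exceeds $m_ll^{-1/8}$
with probability $O(l^{-5/4})$, hence only finitely often. As $V$ is
nondecreasing, we obtain almost surely
$$V_n=e(t)+2\pi c\,\gamma_t+O(m_ll^{-1/8})\quad\mbox{uniformly in }n,t\in[m_{l-1},m_{l+2}].$$
Taking $t=n$ and using Proposition \ref{mean}, we get the first expansion, with
$\varepsilon=\alpha/16$. If $t\in[m_l,m_{l+1}]$ is large, then $N_t$ and $N_t+1$
belong to $[m_{l-1},m_{l+2}]$. So Lemma \ref{flow} gives the second expansion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{lil}]
Bass and Chen \cite{BC} proved that, almost surely,
$$\limsup_{t\to\infty}\frac{\gamma_t}{t\log\log t}=G,\qquad
\liminf_{t\to\infty}\frac{\gamma_t}{t\log\log\log t}=-\frac1{2\pi}.$$
The preceding proof shows that
$V_{\lfloor t\rfloor}-ct\log t=2\pi c\,\gamma_t+O(t)$ almost surely, and the
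corollary follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thminf}]
The expectation is given by Proposition \ref{mean}, and the variance by Theorem
\ref{thmlaw}. Here we use the identity $4\pi^2\EE[\gamma_1^2]=1+2J-\pi^2/6$
noted after Theorem \ref{thmmom}, which does not depend on the table.

Let $m_l:=\lceil\exp(l^{2/3})\rceil$. Then
$\var(V_{m_l})/m_l^2=O(l^{-4/3})$ is summable, so $V_{m_l}=e(m_l)+o(m_l)$ almost
surely. Moreover $e(m_{l+1})-e(m_l)=O(m_ll^{-1/3}\log l)=o(m_l)$. By
monotonicity, $V_n=e(n)+o(n)$ almost surely. The statement on $\mathcal V_t$
follows from Lemma \ref{flow}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BC} R. F. Bass, X. Chen, Self-intersection local time: critical exponent, large deviations, and laws of the iterated logarithm, Ann. Probab. 32 (2004).
\bibitem{BCR} R. F. Bass, X. Chen, J. Rosen, Moderate deviations and laws of the iterated logarithm for the renormalized self-intersection local times of planar random walks, Electron. J. Probab. 11 (2006).
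\bibitem{BR} R. F. Bass, J. Rosen, An almost sure invariance principle for renormalized intersection local times, Electron. J. Probab. 10 (2005).
\bibitem{Ca} B. Cadre, Un principe d'invariance fort pour le temps local d'intersection renormalis\'e du mouvement brownien plan, C. R. Acad. Sci. Paris S\'er. I (1997).
\bibitem{Chen} X. Chen, Random walk intersections: large deviations and related topics, Amer. Math. Soc., 2010.
\bibitem{Ch} N. Chernov, Decay of correlations and dispersing billiards, J. Stat. Phys. 94 (1999).
\bibitem{CM} N. Chernov, R. Markarian, Chaotic billiards, Amer. Math. Soc., 2006.
\bibitem{G10} S. Gou\"ezel, Almost sure invariance principle for dynamical systems by spectral methods, Ann. Probab. 38 (2010).
\bibitem{G20} S. Gou\"ezel, Variations around Eagleson's theorem on mixing limit theorems for dynamical systems, Ergodic Theory Dynam. Systems 40 (2020); arXiv:1803.11450.
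\bibitem{LG85} J.-F. Le Gall, Sur le temps local d'intersection du mouvement brownien plan et la m\'ethode de renormalisation de Varadhan, S\'eminaire de Probabilit\'es XIX, Springer, 1985.
\bibitem{LG94} J.-F. Le Gall, Exponential moments for the renormalized self-intersection local time of planar Brownian motion, S\'eminaire de Probabilit\'es XXVIII, Springer, 1994.
\bibitem{MN} I. Melbourne, M. Nicol, A vector-valued almost sure invariance principle for hyperbolic dynamical systems, Ann. Probab. 37 (2009).
\bibitem{P13} F. P\`ene, An asymptotic estimate of the variance of the self-intersections of a planar periodic Lorentz process, arXiv:1303.3034.
\bibitem{P14} F. P\`ene, Self-intersections of trajectories of Lorentz process, arXiv:1304.0884.
\bibitem{P19} F. P\`ene, Mixing and decorrelation in infinite measure: the case of the periodic Sinai billiard, Ann. Inst. H. Poincar\'e Probab. Statist. 55 (2019).
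\bibitem{P23} F. P\`ene, Limit theorems for Birkhoff sums and local times of the periodic Lorentz gas with infinite horizon, arXiv:2312.02689.
\bibitem{PS} F. P\`ene, B. Saussol, Back to balls in billiards, Comm. Math. Phys. 293 (2010).
\bibitem{PT} F. P\`ene, D. Terhesiu, Sharp error term in local limit theorems and mixing for Lorentz gases with infinite horizon, Comm. Math. Phys. 382 (2021).
\bibitem{Ph} M. Phalempin, Limit theorems for self-intersecting trajectories in $\ZZ$-extensions, arXiv:2201.01980.
\bibitem{Ro} J. Rosen, Random walks and intersection local time, Ann. Probab. 18 (1990).
\bibitem{St} A. Stoll, Invariance principles for Brownian intersection local time and polymer measures, Math. Scand. 64 (1989).
\bibitem{SV04} D. Sz\'asz, T. Varj\'u, Local limit theorem for the Lorentz process and its recurrence in the plane, Ergodic Theory Dynam. Systems 24 (2004).
\bibitem{SV07} D. Sz\'asz, T. Varj\'u, Limit laws and recurrence for the planar Lorentz process with infinite horizon, J. Stat. Phys. 129 (2007).
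\bibitem{Va} S. R. S. Varadhan, Appendix to K. Symanzik, Euclidean quantum field theory, in Local Quantum Theory (R. Jost, ed.), Academic Press, 1969.
\bibitem{Y} L.-S. Young, Statistical properties of dynamical systems with some hyperbolicity, Ann. of Math. 147 (1998).
\end{thebibliography}
\end{document}
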